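# Traversable Wormholes Sourced by the Euler–Heisenberg Field Alone: Geometry, Energy Conditions, and Light Propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Einstein–Euler–Heisenberg (EEH) equations, with no other matter and no cosmological constant, have asymptotically flat traversable wormhole solutions for every positive value of the coupling $\alpha$. The solutions are globally hyperbolic and have no thin shells. They are neither globally stationary nor spherically symmetric, so the known no-go theorems do not apply. The wormhole is bounded by a ring of small magnetic black holes, and a central black hole of negative mass lets signals outrun every disturbance from the ring. The Arnowitt–Deser–Misner (ADM) masses of the two ends can be prescribed freely. The wormhole stays open in both directions, from null infinity to null infinity, for any prescribed finite time. On the initial slice, all the standard energy conditions hold outside a set of arbitrarily small volume, and we show that the violation cannot be removed altogether.

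## I. Introduction

No signal can cross the Einstein–Rosen bridge [1]. Morris and Thorne [2] showed that a static bridge which can be crossed must violate the null energy condition (NEC), and topological censorship [3] extends this conclusion to spacetimes without symmetry. The difficulty is to obtain the violation from a given field theory while solving all of its equations.

Nonlinear electrodynamics (NLED), and the Euler–Heisenberg (EH) theory [4] in particular, is a natural candidate. Channuie, Ditta, Kaewkhao and Övgün [5] proposed static spherical EEH wormholes and argued that the EH term lessens the need for exotic matter. They obtain the shape function from an energy density and read the pressures off the Einstein tensor. However, a radial NLED field has $\rho+p_r=0$, whereas their throats need $\rho+p_r<0$. Those geometries therefore require a second, exotic source.

The obstruction is well known. NLED alone supports no static spherical wormhole [6,7], and none in the stationary axisymmetric class of Ref. [7]. The evolving wormholes of Refs. [8,9] need Lagrangians without a Maxwell limit. Other constructions add a phantom scalar [10], use cylindrical geometries that are not asymptotically flat [11], or work in $2+1$ dimensions [12]. To our knowledge, no asymptotically flat, globally hyperbolic traversable wormhole has been obtained in four-dimensional general relativity from NLED with a Maxwell limit alone.

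In this paper we construct such wormholes for the action of Ref. [5]. We start from a magnetic EEH black hole of negative mass [13] and take the double cover of its exterior, branched along a large circle. We smooth the cover and restore the constraints by inserting small black holes. The negative central mass gives signals near the axis a time advance that grows logarithmically with the radius of the circle. These signals pass from one end to the other within the domain of dependence of the unmodified data, where the solution is explicit.

The ingredients have earlier sources. The branched cover is the ring wormhole of Refs. [14,15], where the ring is a singular string put in by hand. The time advance of a negative mass underlies the argument of Penrose, Sorkin and Woolgar [16]. Flux through handles goes back to Misner and Wheeler [17]. Adjusting black hole parameters to remove the obstruction to local gluing is due to Corvino and to Chruściel and Delay [18]. Gluing in cones is due to Carlotto and Schoen [19], and we use the conic operator of Mao, Oh and Tao [20]. Wormholes held open by quantum stress tensors were found in Refs. [21]; ours solve classical equations.

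Section II states the result and develops two general tools. Section III builds the geometry, and Section IV fixes the ADM masses. Section V treats the energy conditions. Section VI studies light propagation and proves traversability. Section VII discusses the scope of the result.

## II. EEH Traversable Wormholes

With $G=c=1$, the action is

$$
S=\int d^4x\sqrt{-g}\Big(\frac{R}{16\pi}+\mathcal L\Big),\qquad \mathcal L=-\frac14\mathcal F+\alpha\mathcal F^2+\beta\mathcal G^2, \tag{1}
$$

where $\mathcal F=F_{\mu\nu}F^{\mu\nu}$ and $\mathcal G=F_{\mu\nu}\tilde F^{\mu\nu}$. We assume $\alpha>0$, as in quantum electrodynamics (QED), and allow any real $\beta$. The field equations are

$$
G_{\mu\nu}=8\pi\big[-4\mathcal L_{\mathcal F}F_{\mu\lambda}F_\nu{}^{\lambda}+(\mathcal L-\mathcal G\mathcal L_{\mathcal G})g_{\mu\nu}\big],\qquad dF=0,\qquad \nabla_\mu(\mathcal L_{\mathcal F}F^{\mu\nu}+\mathcal L_{\mathcal G}\tilde F^{\mu\nu})=0. \tag{2}
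$$

For a purely magnetic field of strength $B$, the density and the pressures along and across the field are

$$
\rho=-p_\parallel=\tfrac12B^2-4\alpha B^4,\qquad p_\perp=\tfrac12B^2-12\alpha B^4. \tag{3}
$$

We call the field *weak* where $B<B_*:=(48\alpha+32|\beta|)^{-1/2}$, and *strong* elsewhere.

Our initial data have zero extrinsic curvature and zero electric field. They consist of a metric $\gamma$ and a two-form $F$ on a three-manifold $\Sigma$, and the constraints reduce to

$$
dF=0,\qquad \mathcal C(\gamma,F):=R(\gamma)-16\pi\rho(B)=0. \tag{4}
$$

The building block is the magnetic solution [13]

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad F=P\sin\theta\,d\theta\wedge d\phi,\qquad f=1-\frac{2M}{r}+\frac{4\pi P^2}{r^2}-\frac{32\pi\alpha P^4}{5r^6}. \tag{5}
$$

We always take $0<|P|\le\sqrt{8\alpha}/8\pi$. Since $B=|P|/r^2$, this gives

$$
(rf)'=1-4\pi|P|B(1-8\alpha B^2)\ge\tfrac12. \tag{6}
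$$

Thus $rf$ increases from $-\infty$ to $+\infty$. For **every real** $M$ there is exactly one horizon $r=r_h$, and it is nondegenerate.

The Kruskal extension has a smooth Cauchy surface $\mathbb R\times S^2$, which we call a *bridge*. Its two halves meet at a minimal sphere, the *neck*. Each half has metric $(r/s)^2\delta$ on $\{s=|x|\ge s_h\}\subset\mathbb R^3$, where $d\ln s=dr/(r\sqrt f)$ and $r/s\to1$ at infinity. Two halves with equal masses and opposite charges form a bridge when their necks are identified by a reflection.

Let $\sigma=\int dr/f$. A *static sector* of an end of $\Sigma$ is a spacetime region isometric to the part of (5) given by

$$
\sigma>\sigma_0,\qquad |t|<\sigma+T',\qquad (\theta,\phi)\text{ in an open cap},
$$

whose slice $t=0$ lies in $\Sigma$ and runs to infinity in that end. A sector inherits from (5) open pieces of past and future null infinity, $\mathcal I^-$ and $\mathcal I^+$.

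We call the spacetime *traversable for a time $T$* from one end to the other if complete null geodesics run from $\mathcal I^-$ of a sector of the first end to $\mathcal I^+$ of a sector of the second, with departure times $t+\sigma$ filling an interval of length $T$.

**Theorem.** *Let $\alpha>0$, $\beta\in\mathbb R$, $m_\pm\in\mathbb R$, $T>0$, $\varepsilon>0$ and an integer $N\ge3$ be given. Equations (2) have a globally hyperbolic $C^N$ solution with the following properties.*

*(a) It has a connected, complete, totally geodesic Cauchy surface $\Sigma$ with exactly two ends. They are asymptotically flat, with $\gamma-\delta=O(1/r)$, ADM masses $m_+$ and $m_-$, and no net charge.*

*(b) It is traversable for the time $T$ in both directions. The same pieces of null infinity are also joined by timelike curves of infinite proper length, along which the curvature and the electromagnetic field in the traveller's frame are smaller than $\varepsilon$.*

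*(c) The null, weak, dominant and strong energy conditions hold on $\Sigma$ outside a set of volume less than $\varepsilon$.*

Throughout the proof we put $j=N+1$.

### A. Model with many small handles

Bridges exist with either sign of mass, so they can absorb an error of either sign in the constraint.

**Lemma 1.** *Let $O\subset\mathbb R^3$ be open. Let $\gamma$ be a metric and $F$ a closed two-form on $O$, both $C^{j+2}$, with $\Lambda^{-1}\delta\le\gamma\le\Lambda\delta$ and $B\le B_0$. Suppose that $\mathcal C(\gamma,F)$ has compact support, and let $\varepsilon'>0$. The data can be changed in a compact subset of $O$, with finitely many pairs of balls replaced by handles, into an $H^{j+2}_{\rm loc}$ solution of (4) such that:*

1. *each handle is exactly a piece of a bridge;*
2. *off the handles $B\le C_\Lambda B_0+\varepsilon'$, where $C_\Lambda$ depends only on $\Lambda$;*
3. *the strong-field set in the handles is compact and has volume less than $\varepsilon'$.*

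*Proof.* Put $x=hy$ with $h$ small, and regard the components $\gamma_{il}$ and $F_{il}$ as functions of $y$. The constraint becomes $\mathcal C_h:=R-16\pi h^2\rho=0$.

*Cells.* Let $Q=(-\frac23,\frac23)^3$. Fix eight distinct points $y_a^\pm\in(-\frac14,\frac14)^3$, $a=1,\dots,4$, such that the midpoints of the four pairs are affinely independent. Choose $r_0$ so that the closed balls of radius $3r_0$ about them are disjoint and lie in $(-\frac14,\frac14)^3$. Let $D$ be $Q$ minus the eight closed balls of radius $r_0$, and set $D_n=D+n$ for $n\in\mathbb Z^3$.

Take a periodic partition of unity $\xi_n\in C_c^\infty(Q+n)$. Necessarily $\xi_n=1$ on the inner cube $n+(-\frac13,\frac13)^3$, which meets no other cell. We keep only the finitely many $n$ for which $Q+n$ meets the support of $\mathcal C_h$. On such a cell $\gamma=g_n+O(h)$ in $C^{j+2}$, where $g_n$ is the value of $\gamma$ at the centre.

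*Trial data.* Fix a charge $0<p\le h^3$. To the pair $n+y_a^\pm$ assign two half bridges with the same mass $h\mu_{n,a}$ and charges $\pm p$, using $g_n$ as the flat metric. If $y_0$ is either centre, the half bridge has metric

$$
\Psi g_n,\qquad \Psi=1+\frac{2\mu_{n,a}}{|y-y_0|_{g_n}}+O(\mu_{n,a}^2+h^4)\qquad(|y-y_0|\ge r_0). \tag{7}
$$

Here $\Psi$ depends smoothly on $y$ and on the rescaled coefficients of $f$. For small $\mu_{n,a}$ and $h$ the neck lies inside the ball of radius $r_0$.

Let $\psi$ be a cutoff equal to $1$ in the ball of radius $2r_0$ and supported in that of radius $3r_0$. Near each centre replace $\gamma$ by $\psi\Psi g_n+(1-\psi)\gamma$. Call the resulting metric $\bar\gamma(\mu)$.

Near each centre write $F=d\mathcal A$ by the Poincaré lemma and subtract $d(\psi\mathcal A)$. This multiplies the bound on $B$ by at most a constant depending on $\Lambda$. Then add $ph^{-2}\omega_{n,a}$ for each pair. Here $\omega_{n,a}$ is closed and supported in the inner cube. It equals plus or minus the solid-angle form of $g_n$ in the two $2r_0$-balls of the pair, and it vanishes in the other six.

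To obtain $\omega_{n,a}$, take the difference of the two solid-angle forms and subtract differentials of cut-off potentials in the eight balls and outside $n+[-\frac14,\frac14]^3$. The last potential exists because the total flux is zero. Call the resulting field $\bar F$.

The error $e(\mu)=\mathcal C_h(\bar\gamma(\mu),\bar F)$ vanishes in all the $2r_0$-balls. Moreover $e=\sum_n\xi_ne$, and $\xi_ne$ depends only on $\mu_n\in\mathbb R^4$.

*Equations.* We seek $k=\sum_nk_n$, with $k_n\in H_0^{j+2}(D_n)$, such that for each $n$

$$
\Phi_n(k,\mu):=\xi_ne(\mu)+\int_0^1\mathcal C_h'(\bar\gamma(\mu)+\tau k,\bar F)[k_n]\,d\tau=0. \tag{8}
$$

The prime denotes the derivative with respect to the metric. Summing over $n$ gives $\mathcal C_h(\bar\gamma+k,\bar F)=0$. Since $H^j(D)$ is an algebra, $\Phi_n$ is a smooth map into $H_0^j(D_n)$.

Use the supremum over $n$ of the cell norms. Each cell meets a bounded number of others, so uniformly in $p$ and in the number of cells,

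$$
\Phi(0)=O(h),\qquad \Phi'(k,\mu)=\bigoplus_n\mathsf L_n+O\big(h+\|(k,\mu)\|\big). \tag{9}
$$

With $R'_g$ the linearized scalar curvature and $\psi_a^\pm$ the cutoffs at the eight centres,

$$
\mathsf L_n(k_n,\mu_n)=R'_{g_n}\Big[k_n+\sum_{a,\pm}\frac{2\mu_{n,a}\psi_a^\pm}{|y-n-y_a^\pm|_{g_n}}\,g_n\Big]. \tag{10}
$$

*The operator $\mathsf L_n$ is onto.* For a constant metric $g$ we have $R'_g[k]=\partial_i\partial_l\pi^{il}$, where $\pi^{il}=k^{il}-g^{il}\operatorname{tr}_gk$ determines $k$. We use Bogovskii's theorem [22]: on a bounded connected Lipschitz domain, the divergence maps $H_0^{m+1}$ vector fields onto the $H_0^m$ functions of zero mean, for every integer $m\ge0$.

Let $u\in H_0^j(D)$ be orthogonal to the affine functions. Solve $\partial_iv^i=u$. Then $\int v^i=-\int y^iu=0$, so we can solve $\partial_l\pi^{il}=v^i$ and symmetrize $\pi$. Hence $k_n$ produces every such $u$.

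The masses supply the remaining four dimensions. Indeed $R'_g[\varphi g]=-2\nabla_g^2\varphi$, and for an affine function $\ell$ Green's formula gives

$$
\int_D\ell\;R'_g\Big[\frac{2\psi\,g}{|y-y_0|_g}\Big]\,dv_g=-16\pi\,\ell(y_0). \tag{11}
$$

The pair $a$ therefore contributes $-32\pi\mu_{n,a}$ times the value of $\ell$ at its midpoint. These four evaluations are independent, so $\mathsf L_n$ is onto.

*Solution.* The matrices $g_n$ range over a compact set, so $\bigoplus\mathsf L_n$ has a right inverse $\mathsf S$ bounded independently of $h$. By (9), the map $u\mapsto u-\Phi(\mathsf Su)$ is a contraction of a ball of radius $O(h)$ when $h$ is small. Its fixed point solves (8).

The correction $k$ vanishes in all the $r_0$-balls. Deleting the interiors of the necks and identifying the two necks of each pair therefore gives exact handles. Property 2 follows from $k=O(h)$ and $p/h^2\le h$.

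Finally, (6) gives $f\ge(r-r_h)/2r$. In any bridge the strong-field set is $r\le r_c=(|P|/B_*)^{1/2}$. If it is nonempty, its volume is

$$
8\pi\int_{r_h}^{r_c}\frac{r^2dr}{\sqrt f}\le16\sqrt2\,\pi\,(|P|/B_*)^{3/2}. \tag{12}
$$

Choosing $p$ small after $h$ gives property 3. ∎

### B. Time evolution

The EH equations can fail to be hyperbolic in strong fields. We avoid this difficulty by using the explicit solution wherever the field is strong.

Call an open subset of $\Sigma$ *exact* if each of its components has a local isometry into a bridge that preserves $F$. On each Kruskal spacetime choose a timelike vector field normal to the bridge, equal to $\partial_t$ for $r\ge2r_h$ in the first exterior. Its flow identifies the spacetime with an open subset of $\mathbb R\times(\text{bridge})$. Pulling back to an exact set $\Omega$ gives a solution $X_\Omega\subset\mathbb R\times\Omega$ of (2).

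**Lemma 2.** *Let $(\Sigma,\gamma,F)$ be an $H^{j+2}_{\rm loc}$ solution of (4). Let $\Omega$ be an open set that contains all strong-field points and whose closure has an exact neighbourhood. Then the data have a globally hyperbolic $C^N$ development that contains the domain of dependence of $\Omega$ in $X_\Omega$.*

*Proof.* Let $\mathbf D$ and $\mathbf B$ be the displacement and magnetic densities, and let $H(\mathbf D,\mathbf B,g)$ be the Hamiltonian density. The electromagnetic evolution equations are

$$
\partial_t\mathbf D=\operatorname{curl}H_{\mathbf B},\qquad \partial_t\mathbf B=-\operatorname{curl}H_{\mathbf D}. \tag{13}
$$

They preserve both divergence constraints. Multiplication by the Hessian of $H$ in $(\mathbf D,\mathbf B)$ makes their principal part symmetric (compare [23]). At zero electric field and zero shift this Hessian is block diagonal. In an orthonormal frame its blocks are positive multiples of

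$$
\big[(1-16\alpha B^2)I+32\beta\,\mathbf B\otimes\mathbf B\big]^{-1},\qquad (1-16\alpha B^2)I-32\alpha\,\mathbf B\otimes\mathbf B.
$$

Both are positive definite for $B<B_*$.

Choose a smooth reference metric near $\{0\}\times\Sigma$ that equals the exact metric near $\bar\Omega$. Impose the wave-map gauge relative to it, with zero initial shift and with the exact initial lapse near $\bar\Omega$. On the weak-field set, the reduced Einstein equations and (13) form a symmetric hyperbolic system for $(g,\partial g,\mathbf D,\mathbf B)$, with data in $H^{j+1}_{\rm loc}$.

Local existence and uniqueness [24] give a $C^N$ solution on a neighbourhood $\mathcal N$ of that set. The Bianchi identity propagates the gauge condition in the usual way. The exact solution satisfies the same reduced system, so after shrinking $\mathcal N$ the two agree on $\mathcal N\cap X_\Omega$.

Hence (2) holds on the open set $\mathcal N\cup X_\Omega\subset\mathbb R\times\Sigma$. The slice $\Sigma$ is spacelike and separates this set, so it is acausal. Its domain of dependence is the required development. ∎

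## III. Geometry of the Wormhole

Fix $M<0$ and a charge $P>0$ so small that (12) is less than $\varepsilon/2$. Let $L$ be a large radius, to be fixed in Section VI. Constants $C$ below do not depend on $L$. Write $x=(x',z)$ and $s=|x|$.

Take two copies, called sheets I and II, of the half bridge $\{s\ge s_h\}$. Cut both along

$$
\Pi=\{z=0,\ s\ge L\},
$$

and glue the upper bank of each to the lower bank of the other. This is the double cover branched along the ring $\{z=0,\ s=L\}$. Identify the two necks by a reflection, and call the result $\Sigma_0$.

The manifold $\Sigma_0$ has two ends. The end $E_+$ consists of the far upper half of sheet I and the far lower half of sheet II. The other two halves form $E_-$. Thus **a path that goes upward through the ring in sheet I leads from $E_-$ to $E_+$**.

All modifications will be supported in a closed subset of the interior of $Z=Z_1\cup Z_2$. Here $Z_1$ is the doubly covered tube of coordinate radius $1$ about the ring, and

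$$
Z_2=\text{sheet II}\cap\{s\ge L/8\}\cap\big(\{s\le L/2\}\cup\{|z|\ge s/2\}\big) \tag{14}
$$

is a shell with two cones attached.

*The metric.* On $Z_1$ use the coordinates $(\eta,\phi)$, where $\eta\in\mathbb C$ and $|x'|-L+iz=\eta^2/|\eta|$. Reading $(L+\operatorname{Re}\eta,\phi,\operatorname{Im}\eta)$ as cylindrical coordinates identifies $Z_1$ with a solid torus in $\mathbb R^3$, disjoint from $Z_2$.

The map $\eta\mapsto\eta^2/|\eta|$ stretches lengths by factors between $1$ and $2$. The lifted metric is therefore uniformly equivalent to the Euclidean one. Interpolate between the two in $|\eta|\le\frac12$, so that the metric is Euclidean near $\eta=0$. This gives a smooth metric $\gamma_1$ on $\Sigma_0$. On $Z$ it satisfies $\Lambda^{-1}\delta\le\gamma_1\le\Lambda\delta$, with $\Lambda$ independent of $L$.

*The field.* Put

$$
F_1=-P\,d(\chi\cos\theta\,d\phi), \tag{15}
$$

where $\chi=1$ except in two places.

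- In $Z_1$, $\chi$ is a fixed smooth function of $|\eta|$, equal to $0$ near $\eta=0$ and to $1$ for $|\eta|\ge\frac12$.
- In sheet II outside $Z_1$, $\chi$ is a fixed smooth function of $x/L$, homogeneous of degree zero for $s\ge L$. It equals $-1$ for $s\le L/4$ and near the $z$-axis. It equals $1$ outside $\{s\le L/3\}\cup\{|x'|\le|z|/2\}$.

Since $\chi$ is locally constant near the axis and vanishes near the ring, $F_1$ is smooth and closed. The two necks carry opposite charges, so they join into an exact bridge. On a large sphere in either end, $\chi\cos\theta$ takes the same value at both poles, so the net flux is zero. Because $\cos\theta=O(1/L)$ in $Z_1$, we have

$$
B\le CP/L^2\quad\text{on }Z. \tag{16}
$$

The set $\Omega_0=\Sigma_0\setminus Z$ is exact. The part $s<L/8$ of sheet II maps to the second half of the bridge. The rest of $\Omega_0$, without the neck, maps to the first half, and we call it $\Omega_1$.

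## IV. ADM Mass of the EEH Wormhole

The error $e=\mathcal C(\gamma_1,F_1)$ extends to infinity inside the two cones of $Z_2$, one in each end. There it is $O(s^{-4})$, with corresponding decay of its derivatives. We remove this tail and set the mass in one step.

Consider the cone with $z>0$; the other is treated in the same way. Put $y=x/\lambda$ with $\lambda\ge L$ large, and let $V=\{y_3\ge1+|y'|\}$. Take a cutoff $\zeta(y_3)$ equal to $0$ for $y_3\le2$ and to $1$ for $y_3\ge3$. Then $\zeta e$ is supported in $V$. Choose a smooth function $w$ with compact support in $V$ and $\int w\,d^3y=1$.

For a real parameter $\nu$, we seek $k$ supported in $V$ such that

$$
\mathcal C(\gamma_1+k,F_1)=(1-\zeta)e+16\pi\nu\lambda^{-3}w. \tag{17}
$$

In the variables $y$ this reads

$$
R'_\delta[k]=16\pi\nu\lambda^{-1}w-\lambda^2\zeta e+\mathcal Q(k), \tag{18}
$$

where $\mathcal Q(k)=R'_\delta[k]-\lambda^2[\mathcal C(\gamma_1+k,F_1)-e]$ is supported in the support of $k$.

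Let $\mathsf X=C^{j+2,1/2}_{-1}$ and $\mathsf Y=C^{j,1/2}_{-4}$ be the weighted Hölder spaces of fields on $\mathbb R^3$ supported in $V$. Their elements decay like $|y|^{-1}$ and $|y|^{-4}$ respectively, with one more power for each derivative. On $V$ we have $\gamma_1-\delta=O(\lambda^{-1}|y|^{-1})$ and $\lambda^2B^2=O(\lambda^{-2}|y|^{-4})$. It follows that $\|\lambda^2\zeta e\|_{\mathsf Y}=O(\lambda^{-2})$. Also $\mathcal Q(0)=0$, and $\mathcal Q:\mathsf X\to\mathsf Y$ has Lipschitz constant $O(\lambda^{-1}+\varrho)$ on a small ball of radius $\varrho$.

To invert $R'_\delta$ we use the conic kernel [20]

$$
K^{il}(y)=\kappa\Big(\frac{y}{|y|}\Big)\frac{y^iy^l}{|y|^3}, \tag{19}
$$

where $\kappa$ is smooth on the unit sphere, supported in $\{|y'|\le y_3\}$, and of integral $1$. For a test function $\varphi$,

$$
\int K^{il}\partial_i\partial_l\varphi\,d^3y=\int_{S^2}\kappa(\omega)\int_0^\infty\tau\,\frac{d^2}{d\tau^2}\varphi(\tau\omega)\,d\tau\,d\omega=\varphi(0).
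$$

Thus $\pi=K*u$ and $k=\pi-\frac12\delta\operatorname{tr}\pi$ solve $R'_\delta[k]=u$. Convexity of the cone keeps the support in $V$.

This operator is bounded from $\mathsf Y$ to $\mathsf X$. To estimate it at $y$, split $u$ smoothly into a part within distance $|y|/2$ of $y$ and a remainder. The scaled Schauder estimate for a smooth kernel of degree $-1$ controls the first part. The remainder contributes $O(|y|^{-1-m}\|u\|_{L^1})$ to the $m$-th derivatives.

For large $\lambda$, the contraction principle now solves (18) with $\|k\|_{\mathsf X}=O(1/\lambda)$. The solution is continuous in $\nu$, and the bounds are uniform for $\nu$ in a bounded interval. By the divergence theorem, the ADM integral $\frac1{16\pi}\lim\oint(\partial_l\gamma_{il}-\partial_i\gamma_{ll})\,dS^i$ equals

$$
M_{\rm ADM}=M+\frac{\lambda}{16\pi}\int R'_\delta[k]\,d^3y=M+\nu+O(1/\lambda). \tag{20}
$$

The intermediate value theorem gives values of $\nu$ for which the two ends have masses exactly $m_+$ and $m_-$.

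By (17), the remaining error has compact support in the interior of $Z$. Apply Lemma 1 there, with $2\Lambda$ in place of $\Lambda$ and with $\varepsilon'<\frac12\min(\varepsilon,B_*)$. The masses and charges of the ends do not change. We obtain a solution $(\Sigma,\gamma,F)$ of (4). It is complete because it consists of a compact set and two asymptotically flat ends.

By (16), for large $L$ the field in $Z$ is weak off the handles. Lemma 2 therefore applies, with $\Omega$ the union of $\Omega_0$ and the slightly shortened handles. Call the resulting spacetime $\mathcal M$. This proves part (a).

## V. Energy Conditions

From (3),

$$
\rho+p_\parallel=0,\qquad \rho+p_\perp=B^2(1-16\alpha B^2),\qquad \rho-p_\perp=8\alpha B^4,\qquad \rho+p_\parallel+2p_\perp=B^2(1-24\alpha B^2). \tag{21}
$$

All four energy conditions therefore hold at every weak-field point of $\Sigma$. The strong-field points lie in the central bridge and in the small handles, and each of these two contributions has volume less than $\varepsilon/2$. This proves part (c).

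The violation cannot be removed. *Every globally hyperbolic spacetime with properties (a) and (b) violates the NEC somewhere.* Our definition uses only pieces of null infinity, so we give the appropriate version of the censorship argument [3].

Minimizing area between large spheres gives a closed minimal surface $S$ that separates the ends. It divides $\Sigma$ into closed sets $W_\pm$, with $W_\pm$ containing the far part of $E_\pm$. Take a null geodesic from $E_-$ to $E_+$. After reversing time and exchanging the ends if necessary, we may assume that it meets $\Sigma$ in $W_-$.

To the future of $\Sigma$, the boundary of $J^+(W_-)$ is generated by null geodesics normal to $S$, with zero initial expansion. If the NEC held, the Raychaudhuri equation would bound the area of every section of this boundary by the area of $S$.

Now start at a distant point of the chosen geodesic in the sector of $E_+$. Move slightly sideways and then radially outward. This shows that on each late slice $t=t_1$ of the sector, $J^+(W_-)$ contains a cap of fixed solid angle at $\sigma=t_1+O(1)$. Points far enough out along the same radial lines are not in $J^+(W_-)$, since their causal pasts meet $\Sigma$ only far out in $E_+$.

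The boundary thus crosses all these radial lines, so its section has area at least a constant times $t_1^2$. This is a contradiction for large $t_1$.

## VI. Light Deflection by the EEH Wormhole

The optical metric of the exterior (5) is

$$
d\ell^2=d\sigma^2+A(\sigma)^2d\Omega^2,\qquad A=r/\sqrt f,\qquad -\infty<\sigma<\infty. \tag{22}
$$

A curve is causal when $d\ell\le|dt|$. We write $d(\cdot,\cdot)$ for optical distance. At large $r$,

$$
A'=1-\frac{2M}{r}+O(r^{-2}),\qquad A-\sigma=-2M\ln\sigma+O(1). \tag{23}
$$

Since $M<0$, there is $\sigma_0>0$ such that $A'>1$ for $\sigma\ge\sigma_0$.

### A. An undeflected ray and a timelike route

The function $A$ tends to infinity at both ends of its domain, so it has a largest critical point $\sigma_c$. A null geodesic with turning point $\sigma_1>\sigma_c$ has impact parameter $b=A(\sigma_1)$ and deflection angle

$$
\Theta(\sigma_1)=2\int_{\sigma_1}^\infty\frac{b\,d\sigma}{A\sqrt{A^2-b^2}}-\pi. \tag{24}
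$$

This is continuous in $\sigma_1$. By Fatou's lemma it tends to $+\infty$ as $\sigma_1\downarrow\sigma_c$, since $A'(\sigma_c)=0$. For $\sigma_1\ge\sigma_0$ we have $d\sigma<dA$, and hence $\Theta<0$. Some ray therefore has $\Theta=0$.

Place its turning point at $t=z=0$, with its asymptotic directions along the $z$-axis. The angle still to be swept beyond radius $\sigma$ is $O(1/\sigma)$, and $|dt/d\sigma|=1+O(\sigma^{-2})$. For some constant $C_0$, this complete null geodesic thus has the following property.

> $(*)$ The curve stays within optical distance $C_0$ of the part $\sigma\ge\sigma_0$ of the $z$-axis. It satisfies $\big||t|-\sigma\big|\le C_0$, and $z\to\pm\infty$ as $t\to\pm\infty$.

There is also a timelike curve with this property. Come in along the negative axis to a large radius $r_1$, make a smooth detour in $r\ge r_1/2$, and leave along the positive axis. Take $dt/d\ell>1$ everywhere, equal to $2$ on the detour and to $1+\ell^{-2}$ for large $|\ell|$. Then $(*)$ holds after enlarging $C_0$, and the proper time diverges in both directions.

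On the detour the speed is $\frac12$. Elsewhere the motion is radial, and radial boosts leave the curvature and field components of (5) unchanged. The traveller therefore measures curvature $O(r_1^{-3})$ and field $O(r_1^{-2})$. Both are below $\varepsilon$ for large $r_1$.

Neither curve depends on $L$.

### B. Time advance

Define $\Delta(\sigma)=\min\{\sigma,\,A(\sigma)-\sigma\}$. It is increasing for $\sigma\ge\sigma_0$, and by (23) it equals $2|M|\ln\sigma+O(1)$ at infinity.

**Lemma 3.** *If $x$ and $y$ lie in perpendicular directions from the centre and $\sigma(y)\ge3\sigma_0$, then*

$$
d(x,y)\ge\sigma(x)+\Delta\big(\sigma(y)/3\big). \tag{25}
$$

*Proof.* Take a path from $x$ to $y$, and let $\sigma_1$ be the minimum of $\sigma$ on it. If $\sigma_1\le\sigma(y)/3$, its length is at least $\sigma(x)+\sigma(y)-2\sigma_1\ge\sigma(x)+\sigma(y)/3$.

Otherwise put $b=A(\sigma_1)$. Along the path $A\ge b+\sigma-\sigma_1$. Writing $|d\omega|$ for the angular line element, the Cauchy–Schwarz inequality gives

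$$
d\ell\ge b\,|d\omega|+\sqrt{1-b^2/A^2}\,|d\sigma|.
$$

The path sweeps an angle of at least $\pi/2$ and covers the interval $[\sigma_1,\sigma(x)]$. Since

$$
\int_b^\infty\Big(1-\sqrt{1-b^2/a^2}\Big)\,da=\Big(\frac\pi2-1\Big)b,
$$

its length is at least

$$
\frac{\pi b}{2}+\sigma(x)-\sigma_1-\Big(\frac\pi2-1\Big)b=\sigma(x)+A(\sigma_1)-\sigma_1.
$$

This proves (25), because $A-\sigma$ is increasing beyond $\sigma_0$. ∎

### C. Passage through the wormhole

Lift the optical metric to $\Omega_1$. Let $x$ lie in sheet I, in a direction within an angle $1/L$ of either half of the $z$-axis. We claim that for large $L$

$$
d(x,Z)\ge\sigma(x)+T_L,\qquad T_L=2|M|\ln L-C. \tag{26}
$$

Projection to the black hole exterior preserves the lengths of paths, so we may use Lemma 3. There are two cases.

Suppose a path from $x$ ends on $Z_1$. Its endpoint is within a bounded distance of a point with $s=L$ whose direction is perpendicular to that of $x$. Then (25) gives (26).

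Suppose instead that it ends on $Z_2$. It must first cross $\Pi$, at a point $y$ with $s(y)\ge L$. This point is within distance $Cs(y)/L$ of a point at the same radius whose direction is perpendicular to that of $x$. The part of the path up to $y$ therefore has length at least

$$
\sigma(x)+\Delta\big(\sigma(y)/3\big)-Cs(y)/L.
$$

By (14), the Euclidean distance from $y$ to $Z_2$ is at least $s(y)/2$. The optical metric is nearly Euclidean for $s\ge L/2$, so the rest of the path has length at least $s(y)/4$. For $L\ge4C$ the sum again gives (26).

Consider now a static event $(t,x)$, with $x\in\Omega_1$ and $|t|<d(x,Z)$. A causal curve running from it towards $t=0$ covers an optical length of at most $|t|$. The neck and infinity are at infinite optical distance, so the curve stays over a compact subset of $\Omega_1$. If inextendible, it must reach $t=0$. By Lemma 2,

$$
\{(t,x):x\in\Omega_1,\ |t|<d(x,Z)\}\subset\mathcal M. \tag{27}
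$$

By (26), this set contains a static sector of $E_+$ about the positive axis of sheet I, and one of $E_-$ about the negative axis, both with $T'=T_L$.

For large $L$, the $C_0$-neighbourhood appearing in $(*)$ misses $\Pi$ and the tube about the ring. Lift the two curves of Section VI A to sheet I. Along them, (26) and the triangle inequality give

$$
d(x,Z)\ge\sigma(x)+T_L-2C_0\ge|t|+T_L-3C_0.
$$

Now fix $L$ so large that the earlier requirements hold and

$$
2|M|\ln L>T+3C_0+C. \tag{28}
$$

Both curves then lie entirely in (27), as do all their time translates by at most $T$. They run from $\mathcal I^-$ of the sector of $E_-$ to $\mathcal I^+$ of the sector of $E_+$. The set (27) is invariant under $t\to-t$, which gives the curves in the opposite direction. This proves part (b) and completes the proof of the theorem. ∎

## VII. Conclusion

We have shown that the EH field alone supports asymptotically flat traversable wormholes for every $\alpha>0$. The quartic term plays one specific role: it places a regular horizon around a negative mass. That fact supplies both the time advance and the material of the ring. The masses of the ends are free and may both be positive, and the travellers cross no horizon.

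The result has limits. The wormholes are open for an arbitrary but finite time. Outside the explicit static region and the bridges, we use only short-time existence. We make no claim about stability or about geodesic completeness of the whole spacetime.

The theorem also concerns the classical action (1). Near the necks of the negative-mass bridges the field exceeds the range in which (1) approximates QED. Some such excursion is unavoidable: by (2), the NEC can fail only where $8\alpha\mathcal F>1$, and Section V shows that it must fail.

Whether the EEH equations admit a wormhole without spherical symmetry that is static, or that stays open forever, remains open.
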